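\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cmll}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\SIAM}{\textsf{SIAM}}
\newcommand{\SMEYLL}{\textsf{SMEYLL}}
\newcommand{\ax}{\mathsf{ax}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\one}{\mathsf{one}}
\newcommand{\botn}{\mathsf{bot}}
\newcommand{\T}{\mathbf{T}}

\begin{document}

\title{Deadlock-Freeness without Rewriting\\ for a Multitoken Machine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dal Lago, Faggian, Valiron and Yoshimizu proved that their multitoken
machine for linear logic with exponentials, fixpoints and
synchronization is deadlock-free. Their argument goes through a
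rewriting theory of nets and its simulation by the machine. We give a
short, direct proof of the same theorem, in which the net never
changes. We orient the edges according to the tokens which are missing
from them, and show that following this orientation from a waiting
token would produce a switching cycle. The proof uses only the
definitions of nets and of the machine.
\end{abstract}

\section{Introduction}
Why does a correct proof net keep its tokens from waiting for one
another forever? Can the reason be read off the net, without evaluating
it? These questions arise as soon as the token machines of the Geometry
of Interaction~\cite{DR99} are given several tokens and a way to
synchronize them.

The synchronous interactive abstract machine (\SIAM) of Dal Lago,
Faggian, Valiron and Yoshimizu~\cite{DFVY15} runs on \SMEYLL{} nets,
which extend multiplicative exponential proof nets with sync nodes,
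$\bot$-boxes and fixpoints. The main result of that paper (Theorem~13
of the long version) is \emph{deadlock-freeness}: on a net with no $?$
in its conclusions, every terminating run ends in a final state.

This statement does not mention cut elimination, but its proof depends
on it throughout. One first shows, by means of an order on boxes and
sync nodes, that a net with simple conclusions has a surface redex
whenever it has a cut. For each reduction rule, one then defines a
transformation of machine states, and checks that it preserves
convergence, divergence and deadlock. A count of stable tokens turns
termination of the machine into termination of rewriting. Finally, a
net with general conclusions is cut against auxiliary nets, so as to
make its conclusions simple. In this paper we show that all four steps
can be dispensed with.

\subsection*{Contributions}
We prove the theorem in full (Theorem~\ref{thm:main}), from two
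ingredients.
\begin{itemize}
\item \emph{An Invariant on Stacks.} If a position is reached, so is
  each position obtained by cutting its stack short after an
  exponential signature (Lemma~\ref{lem:trunc}). Hence no token is
  stopped by a stack of the wrong shape.
\item \emph{An Orientation of the Edges.} Missing tokens give each edge
  a sign $+$, $-$ or $0$. One inspection of the nodes shows that a
  nonzero sign leads to a switching cycle
  (Proposition~\ref{prop:sign}). Hence no token is left waiting at a
  sync node or a $\bot$-box.
\end{itemize}
We need no reduction rules, no confluence, no sequentialization, and no
restriction to atomic axioms or simple conclusions.

\subsection*{Related Work}
The nets, the machine and the theorem are those of~\cite{DFVY15}, which
builds on the multiplicative case~\cite{DFHY14}. The machine is
developed further in~\cite{DFVY17,Yoshimizu}. Related multitoken
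machines have been given for shared-state concurrency~\cite{CC23} and
for compiling a linear quantum $\lambda$-calculus~\cite{CDHP26}; the
latter work controls deadlocks by a dependency graph and a type system.
We know of no earlier proof of the theorem which avoids net rewriting.

Our signs adapt an old idea. To prove that two experiments on a proof
net have coherent results, Girard~\cite{Girard87} follows a path guided
by the coherence or incoherence of their labels. Retor\'e~\cite{Retore}
showed that this property characterizes correctness in the
multiplicative case with Mix. Our rules for combining signs are the
three-valued tables of $\otimes$ and $\parr$ in coherence spaces. What
we add is to compute the signs from missing tokens, and to carry the
argument through sync nodes, $\bot$-boxes and recursion. The reading of
acyclicity as absence of deadlock goes back to Asperti~\cite{Asperti}.
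Lemma~\ref{lem:trunc} plays the part which the legality of
paths~\cite{AL95,DR99} plays for a single token.

\section{On Waiting Tokens and Switching Cycles}\label{sec:idea}
Let us look at a deadlock in an incorrect structure. Take a binary sync
node whose first premiss comes from a $\one$ node, and whose second
premiss comes from an axiom with conclusions $1,\bot$. Join the second
conclusion of the sync node to this $\bot$ by a tensor. Cut the
resulting $1\otimes\bot$ against the identity $\bot\parr 1$, made of an
axiom and a $\parr$. The token from the $\one$ node waits forever,
since its partner would have to come out of the sync node itself.

Tracing the missing partner backwards does give a closed walk. This
walk, however, crosses the cut twice and uses both premisses of the
$\parr$, so it is not a switching cycle. We need a way to skip such
detours.

Give the sign $+$ to an edge whose missing token should come from
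above, and $-$ to an edge whose missing token should come from below.
When both kinds are missing, \emph{let the connective decide}: a tensor
takes $+$ and a par takes $-$. Now walk up the $+$ edges and down the
$-$ edges. In the example we go from the sync node up to the axiom,
down to the tensor, and up to the sync node again. This is a switching
cycle. In general, a walk which arrives at a $\parr$ by a premiss finds
the sign $-$ on its conclusion, and so never needs the other premiss.

To extend this to exponentials, we read $!A$ as a tensor and $?A$ as a
par, over the copies of $A$ which the tokens have requested.

\section{Nets and Their Machine}\label{sec:defs}
This section recalls the definitions of~\cite[Section~III]{DFVY15}, in
a notation suited to the proof.

\subsection{Nets}
\subsubsection{Formulas}
Formulas, with the usual linear negation, are given by
\[
A ::= 1\mid\bot\mid X\mid X^\bot\mid A\otimes A\mid A\parr A
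      \mid {!A}\mid {?A}.
\]
The atoms $1,X$ are \emph{positive}, and $\bot,X^\bot$ are
\emph{negative}.

\subsubsection{Structures}
A \emph{structure} is a finite directed graph whose edges are typed by
formulas. An edge is a \emph{conclusion} of its source and a
\emph{premiss} of its target. It may lack a target, in which case it is
a conclusion of the structure. The nodes are the following, where
$\Box$ is $\otimes$ or $\parr$, and each $P_i$ is built from $1$ and
$\otimes$.
\[
\begin{array}{l|l|l|l}
\text{node}&\text{premisses}&\text{conclusions}&\text{content}\\\hline
\ax & & A,A^\bot &\\
\cut & A,A^\bot & &\\
\Box & A,B & A\,\Box\,B &\\
\one & & 1 &\\
{?w} & & {?A} &\\
{?d} & A & {?A} &\\
{?c} & {?A},{?A} & {?A} &\\
\text{sync} & P_1,\dots,P_n & P_1,\dots,P_n &\\
\bot\text{-box} & & \bot,\Gamma & \Gamma\\
{!}\text{-box} & & {!A},{?\Gamma} & A,{?\Gamma}\\
Y\text{-box} & & {!A},{?\Gamma} & A,{?A^\bot},{?\Gamma}
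\end{array}
\]
A box is a single node which carries, inductively, a structure called
its \emph{content}, with the conclusions shown in the last column. The
first conclusion of a box is \emph{principal}, and the others are
\emph{auxiliary}. Each is joined by a \emph{door} to the matching edge
inside. For the principal conclusion of a $\bot$-box, the matching edge
is the conclusion of an extra node $\botn$, which we keep apart from
the content. The $!$-boxes and $Y$-boxes are \emph{exponential}. By the
nodes and edges \emph{of} a structure we mean those outside its boxes.

\subsubsection{Correctness}
A \emph{switching cycle} is a simple undirected cycle which uses at
most one premiss of each $\parr$ or $?c$ node, and at most one
conclusion of each sync node. A \emph{net} is a structure with no
switching cycle, whose boxes all contain nets.

\subsection{The \SIAM}
Fix a net $R$.

\subsubsection{Positions}
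\emph{Signatures} are the terms
\[
\sigma,\rho ::= *\mid l(\sigma)\mid r(\sigma)\mid
   \lceil\sigma,\rho\rceil\mid y(\sigma,\rho).
\]
A word over $l$, $r$ and signatures \emph{selects} a subformula of a
formula: reading from the left, $l$ and $r$ choose a side of a binary
connective, and a signature passes under a modality.

A \emph{site} is a triple $a=(e,u,t)$. Here $e$ is an edge at any depth
in $R$; the word $u$ selects a subformula of the type of $e$, called
the \emph{type} of $a$; and the \emph{box stack} $t$ has one signature
for each exponential box around $e$, innermost first. We write $a.w$
for $(e,u.w,t)$. With $\delta$ a further symbol, the \emph{positions}
are:
\begin{itemize}
\item the sites of atomic type, directed \emph{downwards} if the atom
  is positive and \emph{upwards} if it is negative, except that those
  on the conclusion of a $\botn$ node are \emph{stable};
\item the triples $a.\sigma.\delta$, where the site $a$ has type $?B$
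  (directed downwards) or $!B$ (directed upwards);
\item the triples $(e,\delta,t)$, which are stable.
\end{itemize}
A position on a conclusion of $R$, all of whose signatures are $*$, is
\emph{initial} if directed upwards and \emph{final} if directed
downwards. The \emph{starting} positions are the initial ones, the
positions $(e,\epsilon,t)$ on conclusions of $\one$ nodes, and the
positions $(e,*.\delta,t)$ on conclusions of $?d$ nodes.

\subsubsection{Copies}
A \emph{copy} is a pair $(S,t)$, where $S$ is $R$ or the content of a
box at any depth, and $t$ is a box stack for the edges of $S$. A site
or position with box stack $t$ \emph{lies in} $(S,t)$ if it is on an
edge of $S$, or on the $\botn$ edge which accompanies $S$.

Let $S'$ be the content of a box of $S$, and let $e'$ be the edge
matching the principal conclusion. If the box is exponential, the copy
$(S',\rho.t)$ has the \emph{key} $(e',\delta,\rho.t)$. If it is a
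$\bot$-box, the copy $(S',t)$ has the key $(e',\epsilon,t)$. In both
cases the key is a stable position, and the \emph{parent} of the copy
is $(S,t)$. The set $\mathtt{CopyID}$ of~\cite{DFVY15} records the keys
which hold a token.

\begin{table*}[t]
\caption{Links. The edge $e$ is a conclusion of the node. The edge $e'$
is the corresponding premiss or, for a box, the matching edge inside.
The edges $e_1,e_2$ are the two premisses (for an axiom, the two
conclusions). In the last row, $e'$ and $f$ are the conclusions $A$ and
$?A^\bot$ of the content.}\label{tab:links}
\[
\begin{array}{l|rcl|l}
\ax,\ \cut & (e_1,\epsilon,t)&\sim&(e_2,\epsilon,t)&\\
\otimes,\ \parr & (e_1,\epsilon,t)&\sim&(e,l,t)
   &\text{and }(e_2,\epsilon,t)\sim(e,r,t)\\
{?d} & (e',\epsilon,t)&\sim&(e,*,t)&\\
\text{sync node, any door of a $\bot$-box}
   & (e',\epsilon,t)&\sim&(e,\epsilon,t)&\\\hline
{?c} & (e_1,\sigma,t)&\sim&(e,l(\sigma),t)
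   &\text{and }(e_2,\sigma,t)\sim(e,r(\sigma),t)\\
\text{auxiliary door of an exponential box}
   & (e',\sigma,\rho.t)&\sim&(e,\lceil\sigma,\rho\rceil,t)&\\
\text{principal door of an exponential box}
   & (e',\epsilon,\rho.t)&\sim&(e,\rho,t)
   &\rho\neq y(\cdot,\cdot)\text{ for a $Y$-box}\\
\text{recursion, at the principal door of a $Y$-box}
   & (e',\epsilon,y(\sigma,\rho).t)&\sim&(f,\sigma,\rho.t)&
\end{array}
\]
\end{table*}

\subsubsection{Steps}
Table~\ref{tab:links} puts in symbols the standard token rules and the
rules for boxes described in~\cite[Section~III-B]{DFVY15}. It attaches
to each node or door some unordered pairs of sites $a\sim b$, which we
call \emph{links}. There is a \emph{step} $a.w\mapsto b.w$ whenever
$a\sim b$ and $a.w$ is a position directed towards that node or door.
The links in the last four rows are called \emph{exponential}; note
that the link of a $?d$ node is not among them. The following
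properties are read off the table.

\begin{fact}\label{fact:steps}
A position has at most one successor and at most one predecessor under
$\mapsto$. Starting positions have no predecessor; stable and final
positions have no successor. Moreover, for a link $a\sim b$:
\begin{enumerate}
\item if $w\neq\delta$ and $a.w$ is a position, then $a.w$ and $b.w$
  are joined by a step, in one direction or the other;
\item if the link is exponential, then so are $a.\delta$ and
  $b.\delta$, and this step stays in its copy, goes to the parent copy,
  or ends in a key.
\end{enumerate}
\end{fact}

\subsubsection{Transitions}
A \emph{state} consists of a set of positions, those \emph{occupied} by
tokens, and a set of \emph{used} starting positions. In the initial
state, both are the set of initial positions. There are three kinds of
transition.
\begin{itemize}
\item \emph{Spawn.} An unused starting position becomes occupied and
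  used, provided it lies in $(R,\epsilon)$ or in a copy whose key is
  occupied.
\item \emph{Move.} A token takes a step which does not cross a sync
  node. If it enters a $\bot$-box by an auxiliary door, the key of the
  copy it enters must be occupied.
\item \emph{Fire.} If, in some copy, all positions on the premisses of
  a sync node are occupied, these tokens take their steps together.
\end{itemize}
A \emph{run} is a maximal sequence of transitions from the initial
state, and it \emph{terminates} if it is finite. A state is
\emph{final} if each occupied position is final or stable.

\section{The Interplay of Tokens and Correctness}\label{sec:proof}
From now on, \emph{no $?$ occurs in the conclusions of the net $R$}. We
first define a set $W$ of positions and study its stacks. We then use
signs to show that $W$, when finite, is closed under steps. Finally, we
identify $W$ with the set of positions visited by a terminating run.

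\subsection{Open Copies}
The machine lets a token enter a copy of an exponential box before the
key of that copy is occupied. It is easier to reason as if the key
always came first.

\begin{deff}
Given a set $W$ of positions, call a copy \emph{open} if it is
$(R,\epsilon)$ or its key is in $W$. We let $W$ be the least set
satisfying the following rules.
\begin{itemize}
\item[(W1)] Each starting position in an open copy is in $W$.
\item[(W2)] If $p\in W$, $p\mapsto q$, and $q$ is a key or lies in an
  open copy, then $q\in W$. For a step across a sync node, we also
  require that $W$ contain all positions on the premisses of that node
  in the copy of $p$.
\end{itemize}
\end{deff}

Each position of $W$ lies in an open copy. By Fact~\ref{fact:steps},
either it is a starting position and has no predecessor, or its unique
predecessor is in $W$. Also, \emph{the parent of an open copy is open}.
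This follows by induction on the generation of $W$, since the
predecessor of a key lies in the parent or in a previously opened copy
with the same parent.

\begin{lemma}[Conservation]\label{lem:cons}\leavevmode
\begin{enumerate}
\item Let $a\sim b$ be a link, not of a sync node, with both ends in
  open copies. For $w\neq\delta$, we have $a.w\in W$ iff $b.w\in W$.
\item For every exponential link $a\sim b$, we have $a.\delta\in W$ iff
  $b.\delta\in W$.
\item Let $e$ be a conclusion of a $?w$, $?d$ or $?c$ node, or of an
  exponential box. If $(e,\sigma.\delta,t)\in W$, then $(e,\sigma,t)$
  is an end of a link of that node.
\end{enumerate}
\end{lemma}
\begin{proof}
Points 1 and 2 follow from Fact~\ref{fact:steps}: use (W2) along the
step, and closure under predecessors against it.

For Point 3, suppose first that $e$ has type $?B$. The position is
directed downwards, so either it comes from a step across the node, or
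it is a starting position, in which case the node is $?d$ and
$\sigma=*$. If $e$ has type $!B$, it suffices to show that
$\sigma\neq y(\cdot,\cdot)$. In a starting position, a signature next
to $\delta$ is $*$. Only the steps $a.\delta\mapsto b.\delta$ alter
this signature, and they either wrap it in $l$, $r$ or
$\lceil\cdot,\cdot\rceil$, or end in a key.
\end{proof}

The \emph{truncations} of a position $(e,s,t)$ are the positions
$(e,u.\sigma.\delta,t)$ such that $u.\sigma$ is a prefix of $s$. By
Table~\ref{tab:links}:
\begin{itemize}
\item[($\dagger$)] if $a$ is an end of an exponential link and $a.w$ is
  a position, then $a.\delta$ is a truncation of $a.w$ or the key of
  the copy in which $a.w$ lies.
\end{itemize}

\begin{lemma}[Truncation]\label{lem:trunc}
If $q\in W$, then all truncations of $q$ are in $W$.
\end{lemma}
\begin{proof}
By induction on the generation of $W$. The truncations of an initial
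position are initial, because the only modality in the conclusions of
$R$ is $!$. Any other starting position has no truncation besides
itself.

Let $q=b.w$ be obtained from $p=a.w$ by (W2). Positions on the edges of
a sync node have no truncations, so assume that the link is of another
kind. If a truncation cuts $q$ at a signature of $w$, it has the form
$b.w'$, where $w'\neq\delta$ and $a.w'$ is a truncation of $p$. The
induction hypothesis and Lemma~\ref{lem:cons}.1 put it in $W$.
Otherwise, the word of $b$ is a signature and the truncation is
$b.\delta$. At a $?d$ node, this is a starting position in an open
copy. At an exponential link, $a.\delta\in W$ by ($\dagger$) and the
induction hypothesis, and Lemma~\ref{lem:cons}.2 applies.
\end{proof}

\begin{lemma}[Successors]\label{lem:succ}
If $p\in W$ is neither stable nor final, it has a successor $q$. Unless
the step enters a $\bot$-box by an auxiliary door, $q$ is a key or lies
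in an open copy.
\end{lemma}
\begin{proof}
Suppose $p$ is directed downwards on a conclusion of $R$. Its
truncations are in $W$ and are directed upwards. They have no
predecessor, so they are initial. Thus all signatures of $p$ are $*$
and $p$ is final, contrary to the hypothesis.

Hence $p$ is directed towards a node or a door. The table can fail to
provide a link only if $p=(e,\sigma.w,t)$ is directed upwards on an
edge $e$ as in Lemma~\ref{lem:cons}.3. But then
$(e,\sigma.\delta,t)\in W$ by Lemma~\ref{lem:trunc}, so the link
exists.

Write the step as $a.w\mapsto b.w$. If the link is exponential, then
$a.\delta\in W$ by ($\dagger$) and Lemma~\ref{lem:trunc}. So
$b.\delta\in W$, and the copy of $b$ is open. Any other step under
consideration stays in its copy, goes to the parent, or ends in a key.
\end{proof}

\subsection{Signs}
We now make the orientation of Section~\ref{sec:idea} precise. Sites on
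$\botn$ edges are left out of this subsection.

\begin{deff}
Let $a$ be a site in an open copy. If its type is a tensor or a par,
its \emph{children} are $a.l$ and $a.r$. If its type is $!B$ or $?B$,
its children are the sites $a.\sigma$ such that $a.\sigma.\delta\in W$.
The \emph{sign} of $a$ is defined by induction on its type.
\begin{itemize}
\item An atomic site has sign $0$ if it is in $W$. Otherwise it has
  sign $+$ if the atom is positive, and $-$ if it is negative.
\item Any other site has sign $0$ if all its children do (in
  particular, if it has none). If exactly one of $+,-$ occurs among its
  children, it has that sign. If both occur, it has sign $+$ for
  $\otimes$ and $!$, and sign $-$ for $\parr$ and $?$.
\end{itemize}
The sign and children of an edge $e$ in a copy $(S,t)$ are those of
$(e,\epsilon,t)$. An open copy is \emph{quiet} if all its edges have
sign $0$ and all open copies of which it is the parent are quiet.
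\end{deff}

The sign of $a$ depends only on its type and on the set
$\{w\neq\delta : a.w\in W\}$, and negating the type exchanges $+$ and
$-$. Lemma~\ref{lem:cons}.1 therefore gives:

\begin{fact}\label{fact:sign}
Consider a link, not of a sync node, with both ends in open copies. Its
ends have opposite signs if it is an axiom, cut or recursion link, and
equal signs otherwise.
\end{fact}

\begin{prop}[Orientation]\label{prop:sign}
Assume that $W$ is finite. If no conclusion of an open copy $(S,t)$ has
sign $-$, then $(S,t)$ is quiet.
\end{prop}
\begin{proof}
By induction on the nesting of boxes in $S$. Call a node of $S$
\emph{busy} if one of its edges has a nonzero sign in $(S,t)$, or if it
is a box whose content has an open, non-quiet copy with parent $(S,t)$.
We must show that no node is busy. An \emph{exit} of a node is a
premiss of sign $+$ or a conclusion of sign $-$. We first check that
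\emph{every busy node has an exit}, using Fact~\ref{fact:sign}
throughout.

\emph{Axioms and cuts.} The two edges have opposite signs, so one of
them is an exit.

\emph{Nodes $\one$ and $?w$.} These are never busy, by (W1) and
Lemma~\ref{lem:cons}.3 respectively.

\emph{Nodes $\otimes$, $\parr$, $?d$, $?c$.} For the first three, the
children of the conclusion are linked to the premisses; for $?d$, this
uses (W1) and Lemma~\ref{lem:cons}.3. For $?c$, they correspond to the
children of the two premisses by Lemma~\ref{lem:cons}.2--3, so the sign
of the conclusion is computed from those of the premisses as for
$\parr$. In each case, the conclusion of a busy node has a nonzero
sign. If this is $-$, the conclusion is an exit. If it is $+$, some
premiss has sign $+$.

\emph{Sync nodes.} An edge of the node has sign $0$ if all its
positions are in $W$, and $+$ otherwise. If all premisses have sign
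$0$, so do all conclusions, by (W2). Hence a busy sync node has a
premiss of sign $+$.

\emph{$\bot$-boxes.} Let $S'$ be the content. The position on the
principal conclusion is the predecessor of the key of $(S',t)$. If that
copy is not open, the principal conclusion therefore has sign $-$. If
it is open, the principal conclusion has sign $0$, and the auxiliary
ones have the signs of the conclusions of $(S',t)$. As the box is busy,
$(S',t)$ is not quiet, and the induction hypothesis gives an exit.

\emph{Exponential boxes.} Let $S'$ be the content, $e'$ its conclusion
$A$ and, for a $Y$-box, $f$ its conclusion $?A^\bot$. Let $I$ be the
finite set of all $\rho$ such that $(S',\rho.t)$ is open; we speak of
``the copy $\rho$''. Call $\rho$ a \emph{root} unless the box is a
$Y$-box and $\rho=y(\cdot,\cdot)$. Lemma~\ref{lem:cons}.2--3 gives the
following.
\begin{itemize}
\item[(a)] The children of an auxiliary conclusion correspond, with the
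  same signs, to the children of the matching edge in all the copies
  $\rho\in I$.
\item[(b)] The children of the principal conclusion correspond, with
  the same signs, to the edge $e'$ in the root copies $\rho\in I$.
\item[(c)] For a $Y$-box, $y(\sigma,\rho)\in I$ iff $\rho\in I$ and
  $(f,\sigma,\rho.t)$ is a child of $f$ in the copy $\rho$. The sign of
  this child is opposite to that of $e'$ in the copy $y(\sigma,\rho)$.
\end{itemize}
Let $J\subseteq I$ be the set of non-quiet copies. As the box is busy,
$J\neq\emptyset$ by (a) and (b). Suppose that no auxiliary conclusion
is an exit. These conclusions have $?$-types, so by (a) no matching
edge has sign $-$ in any copy. By the induction hypothesis, in each
copy of $J$ either $e'$ or $f$ has sign $-$.

In fact $f$ never has sign $-$. Otherwise, take a copy $\rho\in I$ in
which it does, with the term $\rho$ of maximal size. By (c), $e'$ has
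sign $+$ in some copy $y(\sigma,\rho)$. This copy is in $J$, so $f$ has
sign $-$ in it, against maximality.

Thus $e'$ has sign $-$ in the copies of $J$, and sign $0$ in the other
copies of $I$. An element of $J$ of minimal size is a root, because in
a $Y$-box $y(\sigma,\rho)\in J$ now implies $\rho\in J$, by (c). So by
(b) the principal conclusion has a child of sign $-$ and none of sign
$+$. It is an exit.

\smallskip
Now suppose that some node is busy. Choose an exit for each busy node,
\emph{taking a conclusion whenever possible}. No exit is a conclusion
of $S$, by hypothesis, so each exit leads to a node, which is again
busy. As $S$ is finite, following the chosen exits yields a cycle of
distinct nodes. Its edges are distinct too, since the sign of an edge
determines the end at which it is an exit.

The cycle leaves each sync node by a premiss, so it uses at most one
conclusion of that node. If it arrives at a $\parr$ or $?c$ node by a
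premiss, this premiss has sign $-$. Then the conclusion has sign $-$,
and the cycle leaves by the conclusion. We have found a switching cycle
in the net $S$, a contradiction.
\end{proof}

\begin{lemma}[Closure]\label{lem:closed}
If $W$ is finite, each $p\in W$ which is neither stable nor final has a
successor in $W$.
\end{lemma}
\begin{proof}
Consider the sites on conclusions of $R$ whose signatures are all $*$.
Their children are of the same kind, since a position of $W$ directed
upwards on a conclusion of $R$ is initial. Those of negative atomic
type are initial, and so have sign $0$. By induction on types, none of
these sites has sign $-$.

By Proposition~\ref{prop:sign}, $(R,\epsilon)$ is quiet. Since parents
of open copies are open, every open copy is quiet. In an open copy,
then, $W$ contains all positions on the premisses of sync nodes. It
also contains the position on the principal conclusion of each
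$\bot$-box, so the corresponding copy of that box is open. Hence (W2)
applies to the step given by Lemma~\ref{lem:succ}.
\end{proof}

\subsection{Back to the Machine}

\begin{theorem}[Deadlock-Freeness of the \SIAM]\label{thm:main}
On a \SMEYLL{} net whose conclusions contain no $?$, every terminating
run of the \SIAM{} ends in a final state.
\end{theorem}
\begin{proof}
Let the run end in $\T$, and let $V$ be the finite set of positions
occupied at some time during the run.

We claim that $V$ satisfies (W1) and (W2), with openness read relative
to $V$. A token never leaves a key, so each key in $V$ is occupied in
$\T$. A failure of (W1) would thus allow a spawn from $\T$. Suppose
that (W2) fails for a step $p\mapsto q$. As $q\notin V$, the position
$p$ is still occupied in $\T$. If the step does not cross a sync node,
it is a possible move from $\T$. If it does, that node has never fired
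in this copy, so all positions on its premisses are still occupied, and
it can fire. Since $\T$ has no transition, the claim holds.

Therefore $W\subseteq V$. In particular $W$ is finite, and by
Lemma~\ref{lem:closed} it is closed under steps. Together with (W1),
this gives $V\subseteq W$ by induction along the run.

Finally, no position is entered twice during a run. A starting position
is used only once, and a second entry into any other position would
require an earlier second entry into its unique predecessor. Suppose
now that $p$ is occupied in $\T$ and is neither stable nor final. Its
successor is in $W=V$, so some token has left $p$. Then $p$ was entered
twice, a contradiction.
\end{proof}

\begin{rem}
The hypothesis on $?$ cannot be dropped: on the net made of a single
$?w$ node with conclusion $?\bot$, the initial token cannot move.
Correctness, on the other hand, can be weakened. No edge of a sync node
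has sign $-$, so the cycle found in Proposition~\ref{prop:sign} always
crosses such a node from a conclusion to a premiss. The theorem thus
remains true if we allow switching cycles which pass through two
premisses of the same sync node.
\end{rem}

\section{Conclusions}
Deadlock-freeness of the \SIAM{} follows from the acyclicity of the net
on which the machine runs, with no need to consider its reducts. The
proof also shows what each hypothesis is for. The absence of $?$
controls the tokens on the conclusions. Correctness excludes a cycle of
exits. Finiteness of $W$ is needed at a single point, to exclude an
infinite chain of recursive calls, each waiting for the next.

The soundness and adequacy results of~\cite{DFVY15} relate the machine
to rewriting, and we have not reproved them. They can now be treated
separately from deadlock-freeness.

\end{document}
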